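\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}

\title{Approximating valuative metrics by sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a divisor on a smooth complex projective variety. We determine which valuative semi-positive metrics on $D$ are limits of sections of multiples of $D$, with no ample perturbation. The criterion involves finitely many divisorial valuations, and the rate of approximation is uniform. It follows that every pseudo $D$-psh function is $D$-psh exactly when the Iitaka dimension of $D$ equals its numerical dimension defined by positive intersection products. In particular this holds for abundant divisors, which answers a question of Hu.
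\end{abstract}

\maketitle

\section{Introduction}

The singularities of a semi-positive metric on a big line bundle $L$ can be recovered from sections of the powers of $L$, by Demailly's approximation theorem and Nadel vanishing (see \cite{DEL}, \cite{Laz}). If $L$ is only pseudo-effective, the same argument produces sections of $kL+G$ for a fixed ample $G$. It is then natural to ask when $G$ can be removed.

Hu \cite{Hu} formulated this problem on the space of valuations. Let $X$ be a smooth complex projective variety, and let $A(v)$ denote the log discrepancy of a valuation $v$. To a $\Q$-divisor $D$ he attaches two convex sets of functions of $v$. The set $\PSH(D)$ of \emph{$D$-psh} functions is the closure, for the norm $\sup_v|\varphi(v)|/A(v)$, of the functions defined by linear systems in multiples of $D$. The set $\PSH_\sigma(D)$ of \emph{pseudo $D$-psh} functions is the intersection of the sets $\PSH(D+\varepsilon H)$, where $H$ is ample and $\varepsilon>0$. He asks whether the two sets agree when $D$ is abundant \cite[Question 6.14]{Hu}.

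Our first theorem locates $\PSH(D)$ inside $\PSH_\sigma(D)$ for every $D$ of nonnegative Iitaka dimension.

\begin{thm}[=Theorem \ref{main}]\label{A}
Let $r>0$ be an integer such that $rD$ is integral and $|rD|\neq\emptyset$. There are finitely many prime divisors $E_1,\dots,E_m$ over $X$ and a constant $C$ such that the following are equivalent for every $\varphi\in\PSH_\sigma(D)$.
\begin{enumerate}
\item $\varphi\in\PSH(D)$.
\item $\varphi(\ord_{E_i})\le-\ord_{E_i}(\|D\|)$ for $i=1,\dots,m$.
\item For every positive multiple $k$ of $r$ there is $\Delta_k\in|kD|$ with
\[
|v(\Delta_k)+k\varphi(v)|\le C\,A(v)\quad\text{for all tempered valuations }v.
\]
\end{enumerate}
\end{thm}

The constant $C$ depends on neither $\varphi$ nor $k$. The theorem applies in particular to the singularities of semi-positive Hermitian metrics (Corollary \ref{metric}).

Write $\kappa(D)$ for the Iitaka dimension and $\kappa_\sigma(D)$ for Nakayama's numerical dimension \cite{Nak}. Write $\nu(D)$ for the numerical dimension defined by positive intersection products \cite{BDPP}. As in \cite{Hu}, a pseudo-effective divisor is called \emph{abundant} if $\kappa(D)=\kappa_\sigma(D)$.

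\begin{thm}[=Theorems \ref{nu} and \ref{ab}]\label{B}
Let $D$ be pseudo-effective. Then $\PSH(D)=\PSH_\sigma(D)$ if and only if $\kappa(D)=\nu(D)$. These conditions hold if $D$ is abundant.
\end{thm}

Abundance is not necessary. Example \ref{example} gives a divisor on a fourfold with $\PSH(D)=\PSH_\sigma(D)$ and $\kappa(D)<\kappa_\sigma(D)$. So the valuative characterization of abundance in \cite[Corollary 6.13(5)]{Hu}, which is taken from \cite{Leh}, needs $\nu$ in place of $\kappa_\sigma$. That the various numerical dimensions can differ was first shown by Lesieutre \cite{Les}.

For big $D$ we have $m=0$, and Theorem \ref{A} is the standard uniform global generation argument (compare \cite[Theorem 11.2.21]{Laz}). For other divisors, the closest earlier results are those of Russo \cite{Rus} on nef and abundant divisors and of Lehmann \cite{Leh} on abundant divisors. They concern the maximal elements of the two sets. Our additional step is to expand a section of $kD+G$ in a fixed basis along the generic fibre of the Iitaka fibration. The coefficients are given by fixed differential operators, and such an operator lowers a valuation $v$ by at most a fixed multiple of $A(v)$.

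The scope of this paper is limited. The central problem recorded in \cite{Hu} is the quasi-monomiality conjecture of Jonsson and Musta\c{t}\u{a} \cite{JM}. Its weak form for log canonical thresholds was proved by Xu \cite{Xu}, and a proof of the full conjecture appears in \cite{BGM}. The question settled here is a more modest one, and we do not use those results.

\section{Valuations and qpsh functions}

Throughout, $X$ is a smooth complex projective variety of dimension $n$, with function field $K$ and a fixed very ample divisor $H$. All valuations are nontrivial real valuations on $X$ which are \emph{tempered}, meaning that $A(v)<\infty$. We refer to \cite{JM} and \cite{Hu} for the basic theory.

\medskip
\textbf{Valuations.}
If $F$ is a divisor on a smooth birational model of $X$, then
\begin{equation}\label{bounded}
|v(F)|\le C_F\,A(v)\quad\text{for all }v.
\end{equation}
If $F$ is an effective divisor on $X$, one can take $C_F$ to be its largest multiplicity at a point \cite[Proposition 5.10]{JM}. For a nonzero ideal $\fa$ and a rational number $c>0$ we have
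\begin{equation}\label{mult}
c\,v(\fa)-A(v)\le v(\J(\fa^c))\le c\,v(\fa).
\end{equation}
The first inequality comes from the definition of the multiplier ideal. The second comes from the inclusions $\fa^{cl}\subseteq\J(\fa^{cl})\subseteq\J(\fa^c)^l$ for divisible $l$.

\medskip
\textbf{$D$-psh functions.}
Put $\log|\fa|(v)=-v(\fa)$ and $\|\varphi\|=\sup_v|\varphi(v)|/A(v)$. A \emph{qpsh function} is a norm limit of positive linear combinations of functions $\log|\fa|$.

For a $\Q$-divisor $D$, let $\mathcal L_D$ consist of the functions $\frac1l\log|\fa|$ such that $\OO_X(lpD)\otimes\fa^p$ is globally generated for all sufficiently divisible $p$. Then $\PSH(D)$ is the norm closure of $\mathcal L_D$, and
\[
\PSH_\sigma(D)=\bigcap_{\varepsilon\in\Q_{>0}}\PSH(D+\varepsilon H).
\]
Both sets are convex, scale linearly with $D$, and increase when a semi-ample divisor is added to $D$ \cite[Section 6.1]{Hu}.

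Let $v(\|D\|)$ be the asymptotic order of vanishing, and put $\sigma_v(D)=\lim_{\varepsilon\to0+}v(\|D+\varepsilon H\|)$. Directly from the definitions,
\begin{equation}\label{upper}
\varphi(v)\le -v(\|D\|)\ \text{ on }\PSH(D),\qquad \varphi(v)\le-\sigma_v(D)\ \text{ on }\PSH_\sigma(D).
\end{equation}
If $D$ is pseudo-effective, the function $v\mapsto-\sigma_v(D)$ belongs to $\PSH_\sigma(D)$ by \cite[Proposition 6.11]{Hu}.

We view the sections of an integral divisor $F$ as the functions $u\in K$ with $\dv(u)+F\ge0$. Fix a divisor $G\sim K_X+(n+1)H$. The next lemma is a form of \cite[Theorem 6.6]{Hu}.

\begin{lem}\label{gg}
Let $D$ be integral, $\varphi\in\PSH_\sigma(D)$ and $k\ge1$. There is a nonzero subspace $W\subseteq H^0(X,kD+G)$ such that
\[
\Big|\min_{u\in W}v(u)+v(kD+G)+k\varphi(v)\Big|\le2A(v)\quad\text{for all }v.
\]
Moreover, $\PSH_\sigma(D)$ is bounded in the norm.
\end{lem}

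\begin{proof}
Choose a rational number $0<\varepsilon<1/k$, and choose $\psi=\frac1l\log|\fa|\in\mathcal L_{D+\varepsilon H}$ with $\|\varphi-\psi\|\le1/k$. Put $J=\J(\fa^{k/l})$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\OO_X(kD+G)\otimes J$ is globally generated. If $W$ is its space of sections, then $\min_{u\in W}v(u)+v(kD+G)=v(J)$. The first assertion now follows from \eqref{mult}.

For the second, take $k=1$. Then $0\le-\varphi(v)\le v(F)+2A(v)$ for some $F\in|D+G|$. The members of $|D+G|$ have bounded multiplicities, so \eqref{bounded} applies with a uniform constant.
\end{proof}

\section{Coefficients over a subfield}

\begin{lem}\label{der}
For every $\C$-derivation $\partial$ of $K$ there is a constant $C$ such that $v(\partial u)\ge v(u)-C A(v)$ for all $u\in K$ and all $v$.
\end{lem}

\begin{proof}
Let $Q$ be the polar divisor of the rational vector field $\partial$. First let $v=\ord_E$, where $E$ is a prime divisor on a smooth model $X'$. Choose local coordinates $y_1,\dots,y_n$ at a general point of $E=\{y_1=0\}$, and write $\partial=\sum b_i\,\partial/\partial y_i$. By Cramer's rule,
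\[
v(b_i)\ge-v(Q)-v(K_{X'/X}).
\]
Each $\partial/\partial y_i$ lowers $v$ by at most $1$. Hence $v(\partial u)\ge v(u)-v(Q)-A(v)$, and $C=C_Q+1$ works for all divisorial valuations.

For general $v$ we may assume $\partial u\ne0$. Take a log resolution of the divisors of $u$ and $\partial u$, and let $v'$ be the retraction of $v$ to its cone complex. Both sides of the inequality are linear on each cone, so it holds for $v'$. It then holds for $v$, because $v$ and $v'$ agree on $u$ and $\partial u$, while $A(v')\le A(v)$.
\end{proof}

The next proposition uses the classical generalized Wronskian criterion, whose proof we recall.

\begin{prop}\label{coeff}
Let $K_0\supseteq\C$ be a subfield which is algebraically closed in $K$, and let $u_1,\dots,u_N\in K$ be linearly independent over $K_0$. There are a constant $C$ and a reduced divisor $T_0$ on $X$ with the following properties. For every nonzero $u=\sum_jg_ju_j$ with $g_j\in K_0$:
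\begin{enumerate}
\item $|v(u)-\min_jv(g_j)|\le C A(v)$ for all $v$;
\item every prime divisor on $X$ along which some $g_j$ has a pole is a pole of $u$ or a component of $T_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\partial_1,\dots,\partial_d$ be the partial derivatives with respect to a transcendence basis of $K/K_0$. Their common kernel is the algebraic closure of $K_0$ in $K$, which is $K_0$.

We claim that the vectors $(\partial^\alpha u_1,\dots,\partial^\alpha u_N)$, for $\alpha\in\mathbb Z_{\ge0}^d$, span $K^N$. Their span is stable under the $\partial_i$, acting on coordinates, and hence so is its annihilator. Suppose the annihilator is nonzero. Pick a nonzero vector $c$ in it with minimal support, scaled so that one entry is $1$. Each $\partial_ic$ has smaller support, so it vanishes. Thus $c\in K_0^N$ and $\sum c_ju_j=0$, a contradiction.

By the claim, there are finitely many $c_{j\alpha}\in K$ with $\sum_\alpha c_{j\alpha}\partial^\alpha u_i=\delta_{ij}$. The operators $\partial^\alpha$ are $K_0$-linear, so
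\[
g_j=\sum_\alpha c_{j\alpha}\,\partial^\alpha u .
\]
This gives (2), with $T_0$ the union of the poles of the $c_{j\alpha}$ and of the $\partial_i$. Together with Lemma \ref{der} and \eqref{bounded}, it also gives $v(g_j)\ge v(u)-CA(v)$. Finally, $v(u)\ge\min_j(v(g_j)+v(u_j))$, and \eqref{bounded} yields the other half of (1).
\end{proof}

\section{$D$-psh functions}

\subsection{The Iitaka fibration}\label{setup}

Let $D\ge0$ be an integral divisor, and put $\kappa=\kappa(D)$. Let $K_0\subseteq K$ be the field generated by all the spaces $H^0(X,kD)$. It has transcendence degree $\kappa$ and is algebraically closed in $K$ \cite[Theorem 2.1.33]{Laz}.

Choose $l_0$ such that $H^0(X,l_0D)$ generates $K_0$. After resolving the map given by $|l_0D|$ and its image, we obtain morphisms of smooth projective varieties
\[
\pi:Y\to X,\qquad f:Y\to Z,
\]
where $\pi$ is birational and $\C(Z)=K_0$. We also obtain a big, base point free divisor $M_Z$ on $Z$ with $f^*M_Z\le l_0\pi^*D$. If $\kappa=0$, then $Z$ is a point.

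A prime divisor on $Y$ is \emph{horizontal} if it dominates $Z$, that is, if its valuation is trivial on $K_0$. Otherwise it is \emph{vertical}. Let $E_1,\dots,E_m$ be the horizontal components of $\pi^*D$, and let $e_1,\dots,e_m$ be their coefficients. All sections of $kD$ lie in $K_0$, so
\begin{equation}\label{ei}
\ord_{E_i}(\|D\|)=e_i .
\end{equation}

\begin{lem}\label{absorb}
Let $T\ge0$ be a divisor on $X$. There are an integer $l\ge0$ and $h\in K_0^*$ such that
\[
h\cdot\big(K_0\cap H^0(X,kD+T)\big)\subseteq H^0(X,(k+l)D)\quad\text{for all }k\ge0.
\]
\end{lem}

\begin{proof}
Choose a divisor $N\ge0$ on $Z$ such that $f^*N$ dominates the vertical part of $\pi^*T$. Since $M_Z$ is big, there are $p\ge0$ and $h\in K_0^*$ with $\dv_Z(h)+pM_Z\ge N$.

A nonzero $g\in K_0\cap H^0(X,kD+T)$ has order zero along every horizontal divisor. Hence $\dv_Y(g)+k\pi^*D+f^*N\ge0$. It follows that $\dv_Y(gh)+(k+pl_0)\pi^*D\ge0$, and we take $l=pl_0$.
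\end{proof}

\subsection{Approximation by sections}

\begin{thm}\label{main}
Let $D$ be a $\Q$-divisor and $r>0$ an integer such that $rD$ is integral and $|rD|\ne\emptyset$. Let $E_1,\dots,E_m$ be the divisors attached in \S\ref{setup} to a member of $|rD|$. There is a constant $C$ such that the following are equivalent for every $\varphi\in\PSH_\sigma(D)$.
\begin{enumerate}
\item $\varphi\in\PSH(D)$.
\item $\varphi(\ord_{E_i})\le-\ord_{E_i}(\|D\|)$ for $i=1,\dots,m$.
\item For every positive multiple $k$ of $r$ there is $\Delta_k\in|kD|$ with $|v(\Delta_k)+k\varphi(v)|\le CA(v)$ for all $v$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{upper}, (1) implies (2). Since $\frac1k\log|\OO_X(-\Delta_k)|\in\mathcal L_D$, (3) implies (1).

Assume (2). After scaling we may suppose that $r=1$ and $D\ge0$. Below, $O(A)$ denotes a function of $v$ whose norm is bounded independently of $k$ and $\varphi$.

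Fix $k\ge1$, and take $W$ from Lemma \ref{gg}. Let $u\in W$ be nonzero. By (2) and \eqref{ei},
\[
\ord_{E_i}(u)\ge-\ord_{E_i}(G)-2A(\ord_{E_i}).
\]
Along any other horizontal divisor $Q$ we have $\ord_Q(u)\ge-\ord_Q(G)$. Thus $W$ is contained in
\[
U=H^0\Big(Y_\eta,\ \pi^*G+2\sum_iA(\ord_{E_i})E_i\Big),
\]
where $Y_\eta$ is the generic fibre of $f$. This is a finite-dimensional $K_0$-vector space, and it depends on neither $k$ nor $\varphi$.

Fix a basis $u_1,\dots,u_N$ of $U$. Let $W_0\subseteq K_0$ be the $\C$-span of the coefficients of all elements of $W$ in this basis. By Proposition \ref{coeff}(1), Lemma \ref{gg} and \eqref{bounded},
\begin{equation}\label{W0}
\min_{g\in W_0}v(g)=\min_{u\in W}v(u)+O(A)=-k\,v(D)-k\varphi(v)+O(A).
\end{equation}

Next we bound the poles of $g\in W_0$. By Proposition \ref{coeff}(2), they lie among the components of $D$, $G$ and $T_0$. Along each such component $Q$, Proposition \ref{coeff}(1) gives
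\[
\ord_Q(g)\ge-k\,\ord_Q(D)-\ord_Q(G)-C_1
\]
with a fixed constant $C_1$. Hence $W_0\subseteq H^0(X,kD+T)$ for a fixed divisor $T\ge0$.

Take $l$ and $h$ from Lemma \ref{absorb}. Then $hW_0\subseteq H^0(X,(k+l)D)$. By \eqref{W0} and the boundedness of $\PSH_\sigma(D)$, the base ideal $\mathfrak b$ of this linear system satisfies
\[
v(\mathfrak b)=v(h)+\min_{g\in W_0}v(g)+(k+l)v(D)=-(k+l)\varphi(v)+O(A).
\]
Let $\Delta_{k+l}$ be a general member of the system. On a log resolution $X'$ of $\mathfrak b$, its pullback is the fixed part plus a smooth, possibly empty, divisor. Therefore
\[
0\le v(\Delta_{k+l})-v(\mathfrak b)\le A_{X'}(v)\le A(v).
\]
This proves (3) in all degrees greater than $l$. In degrees $k\le l$ we take $\Delta_k=kD$ and enlarge $C$.
\end{proof}

\begin{cor}\label{test}
In the situation of \S\ref{setup}, $\PSH(D)=\PSH_\sigma(D)$ if and only if $\sigma_{\ord_{E_i}}(D)=e_i$ for $i=1,\dots,m$.
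\end{cor}

\begin{proof}
Suppose the equalities hold. By \eqref{upper} and \eqref{ei}, every $\varphi\in\PSH_\sigma(D)$ satisfies condition (2) of Theorem \ref{main}.

Conversely, suppose the two sets agree. Then $v\mapsto-\sigma_v(D)$ is $D$-psh, so $\sigma_v(D)\ge v(\|D\|)$ by \eqref{upper}. The opposite inequality always holds.
\end{proof}

\section{Applications}

\subsection{Numerical dimensions}

We recall the definition of $\nu$. For a pseudo-effective $\Q$-divisor $D$ and a rational $\varepsilon>0$, let $\mathcal M_\varepsilon$ be the set of semi-ample $\Q$-divisors $M$, on birational models $\mu:X'\to X$, such that
\[
\mu^*(D+\varepsilon H)\sim_\Q M+N\quad\text{with }N\ge0 .
\]
Then $\nu(D)$ is the largest $p$ with
\[
\inf_{\varepsilon>0}\ \sup_{M\in\mathcal M_\varepsilon}M^p\cdot H^{n-p}>0.
\]
Here and below we omit pullbacks in intersection numbers. Products of nef classes are monotone for the pseudo-effective order. So the factor $H^{n-p}$ may be replaced by $L^{n-p}$, for any big and nef divisor $L$ on a model of $X$.

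\begin{thm}\label{nu}
Let $D$ be a pseudo-effective $\Q$-divisor. Then $\PSH(D)=\PSH_\sigma(D)$ if and only if $\kappa(D)=\nu(D)$.
\end{thm}

\begin{proof}
If $\kappa(D)=-\infty$, both conditions fail, since $\PSH(D)$ is empty and $\PSH_\sigma(D)$ is not. So we may scale $D$ and use the notation of \S\ref{setup}. If $\kappa=n$, then $m=0$ and both conditions hold. Assume $\kappa<n$.

Put $P=\frac1{l_0}f^*M_Z$, and fix a very ample divisor $L$ on $Y$. Since $P\in\mathcal M_\varepsilon$ for all $\varepsilon$, we have $\nu(D)\ge\kappa$. Consider the curve class
\[
\gamma=P^\kappa\cdot L^{n-\kappa-1}.
\]
It is positive on horizontal prime divisors and zero on vertical ones.

Let $M\in\mathcal M_\varepsilon$ live on a model dominating $Y$, and let $N_Y$ be the pushforward of $N$ to $Y$. The projection formula gives
\begin{equation}\label{deg}
M\cdot\gamma=(\pi^*D-N_Y)\cdot\gamma+\varepsilon H\cdot\gamma .
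\end{equation}

Suppose first that $\sigma_{\ord_{E_i}}(D)=e_i$ for all $i$. Since $M$ is semi-ample, $\ord_{E_i}(N_Y)\ge\ord_{E_i}(\|D+\varepsilon H\|)$, and the right side tends to $e_i$. By \eqref{deg},
\[
\sup_{M\in\mathcal M_\varepsilon}M\cdot\gamma\longrightarrow0\quad\text{as }\varepsilon\to0.
\]
Put $d=\kappa+1$. Let $S\subseteq X'$ be the $d$-dimensional intersection of $n-d$ general members of the pullback of $|L|$. Assume $M^d\cdot S>0$. By Siu's inequality \cite[Theorem 2.2.15]{Laz}, the divisor $(tM-L)|_S$ is big whenever
\[
t>d\,\frac{M^{d-1}\cdot L\cdot S}{M^d\cdot S}.
\]
Intersecting it with $P^\kappa$, we find
\[
(M^{\kappa+1}\cdot L^{n-\kappa-1})\,(L\cdot\gamma)\le(\kappa+1)\,(M^\kappa\cdot L^{n-\kappa})\,(M\cdot\gamma).
\]
This inequality is trivially true if $M^d\cdot S=0$. The numbers $M^\kappa\cdot L^{n-\kappa}$ are bounded for $\varepsilon\le1$, and $L\cdot\gamma>0$. Hence $M^{\kappa+1}\cdot L^{n-\kappa-1}$ tends to zero uniformly. The products with higher powers of $M$ are bounded by a constant multiple of this one. Thus $\nu(D)=\kappa$.

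Suppose instead that $\sigma_{\ord_{E_1}}(D)=e_1-2\delta$ with $\delta>0$. Let $M$ and $N$ be $1/p$ times the moving and fixed parts of $|p(D+\varepsilon H)|$ on a resolution. For sufficiently divisible $p$ we have $N_Y\le\pi^*D$, because $p\varepsilon H$ is base point free, and also $\ord_{E_1}(N_Y)\le e_1-\delta$. By \eqref{deg}, $M\cdot\gamma\ge\delta E_1\cdot\gamma$. The divisor $M'=(M+P)/2$ lies in $\mathcal M_\varepsilon$, and
\[
M'^{\,\kappa+1}\cdot L^{n-\kappa-1}\ge2^{-\kappa-1}M\cdot\gamma\ge2^{-\kappa-1}\delta\,E_1\cdot\gamma .
\]
This bound is positive and independent of $\varepsilon$, so $\nu(D)>\kappa$. We conclude by Corollary \ref{test}.
\end{proof}

Recall that $\kappa_\sigma(D)$ is the largest integer $p$ such that
\[
\limsup_{k\to\infty}\ h^0(X,\lfloor kD\rfloor+G')/k^p>0
\]
for some divisor $G'$. We prove the next result directly, without using any comparison between numerical dimensions.

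\begin{thm}\label{ab}
If $D$ is abundant, then $\PSH(D)=\PSH_\sigma(D)$.
\end{thm}

\begin{proof}
We may use the notation of \S\ref{setup}. Suppose $\varphi\in\PSH_\sigma(D)$ is not $D$-psh. By Theorem \ref{main}, $\delta:=e_i+\varphi(\ord_{E_i})$ is positive for some $i$. For $t\in[0,1]$, the function
\[
\varphi_t=(1-t)\log|\OO_X(-D)|+t\varphi
\]
lies in $\PSH_\sigma(D)$. Applying Lemma \ref{gg} to it, we obtain $u_t\in H^0(X,kD+G)$ with
\[
|\ord_{E_i}(u_t)+t\delta k|\le C,
\]
where $C$ is independent of $t$ and $k$.

Hence $\ord_{E_i}$ takes at least $ck$ distinct values on $H^0(X,kD+G)$, for a fixed $c>0$. Functions with distinct values are linearly independent over $K_0$, since $\ord_{E_i}$ is trivial on $K_0$. Multiplying them by a basis of $H^0(X,kD)\subseteq K_0$, we get
\[
h^0(X,2kD+G)\ge ck\cdot h^0(X,kD)\ge c'k^{\kappa+1}
\]
for some $c'>0$ and all large $k$. So $\kappa_\sigma(D)>\kappa(D)$, a contradiction.
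\end{proof}

The converse fails. The following example uses Cutkosky's construction of split projective bundles over an abelian surface (see \cite[Section 2.3.B]{Laz}).

\begin{exa}\label{example}
Let $E=\C/\mathbb Z[i]$ and $S=E\times E$. Put $F=\{0\}\times E$, and let $\Gamma_\alpha$ be the graph of multiplication by $\alpha\in\mathbb Z[i]$. We have $\Gamma_\alpha\cdot F=1$ and $\Gamma_\alpha\cdot\Gamma_\beta=|\alpha-\beta|^2$. For $N_1=\Gamma_1-\Gamma_0-F$ and $N_2=\Gamma_i-\Gamma_0-F$, this gives
\[
(aN_1+bN_2+pF+q\Gamma_0)^2=2(pq-a^2-b^2).
\]
This divisor has no sections if $a^2+b^2>pq$. If $a^2+b^2<pq$ and $p,q>0$, it is ample and has $pq-a^2-b^2$ independent sections.

Let $\rho:X=\mathbb P(\OO_S\oplus\OO_S(N_1)\oplus\OO_S(N_2))\to S$, with fibre coordinates $x_0,x_1,x_2$. Put $\Sigma=\{x_0=0\}$ and
\[
D=\Sigma+\rho^*F,\qquad H'=\Sigma+2\rho^*(F+\Gamma_0).
\]
Then $H'$ is ample, and $H^0(X,kD+lH')$ is the direct sum of the spaces
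\[
x_0^{k+l-a-b}x_1^ax_2^b\cdot H^0\big(S,\ aN_1+bN_2+(k+2l)F+2l\,\Gamma_0\big)
\]
over $a,b\ge0$ with $a+b\le k+l$.

For $l=0$, only $a=b=0$ contributes. So $\kappa(D)=1$, and the Iitaka fibration is the map to the first factor $E$. The only horizontal component of $D$ is $\Sigma$.

For $l=\varepsilon k$, every nonzero summand has $a+b\le2k\sqrt{\varepsilon(1+2\varepsilon)}$. Letting $\varepsilon\to0$ gives $\sigma_{\ord_\Sigma}(D)=1$. Hence $\PSH(D)=\PSH_\sigma(D)$ by Corollary \ref{test}.

For $l=1$, each summand with $a,b\le\sqrt k/2$ has dimension at least $k$. Therefore $h^0(X,kD+H')\ge k^2/4$ and $\kappa_\sigma(D)\ge2$. So $D$ is not abundant.
\end{exa}

\subsection{Singular metrics}

Let $h$ be a singular Hermitian metric with semi-positive curvature current on $\OO_X(D)$. For a prime divisor $E$ over $X$, let $\ord_E(h)$ be the generic Lelong number along $E$ of the pullback of a local weight of $h$.

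\begin{cor}\label{metric}
Let $D\ge0$ be an integral divisor, with $E_i$ and $e_i$ as in \S\ref{setup}. There is a constant $C$ with the following property. If $h$ is a semi-positive singular metric on $\OO_X(D)$ such that $\ord_{E_i}(h)\ge e_i$ for all $i$, then for every $k\ge1$ there is $\Delta_k\in|kD|$ with
\[
|\ord_E(\Delta_k)-k\,\ord_E(h)|\le C\,A(\ord_E)
\]
for all prime divisors $E$ over $X$. If $\kappa(D)=\nu(D)$, and in particular if $D$ is abundant, the hypothesis on $h$ is automatic.
\end{cor}

\begin{proof}
The analytic multiplier ideals satisfy
\[
k\,\ord_E(h)-A(\ord_E)\le\ord_E(\J(h^k))\le k\,\ord_E(h),
\]
see \cite[Section 5]{BFJ}. The norm of a difference of two functions of the form $c\log|\fa|$ is computed by divisorial valuations. Thus the functions $\frac1k\log|\J(h^k)|$ converge in the norm to a function $\varphi$ with $\varphi(\ord_E)=-\ord_E(h)$.

By Nadel vanishing, $\OO_X(kD+G)\otimes\J(h^k)$ is globally generated. Since $\varepsilon H-G/k$ is ample for large $k$, we get $\varphi\in\PSH_\sigma(D)$. Now apply Theorems \ref{main}, \ref{nu} and \ref{ab}.
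\end{proof}

\begin{rem}
Not every qpsh function is $D$-psh for some $D$, so \cite[Question 6.3]{Hu} has a negative answer. Take distinct points $x_1,x_2,\dots$ on a smooth projective curve. The series $\varphi=\sum_j\frac1j\log|\mathfrak m_{x_j}|$ converges in the norm, because its tail from the index $j$ has norm $1/j$. But $\sum_j-\varphi(\ord_{x_j})$ diverges, whereas for a $D$-psh function this sum is at most $\deg D$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGM} S. Bao, Q. Guan, Z. Mi, X. Sun, Z. Yuan and X. Zhou, \emph{Zhou valuations, asymptotic jumping numbers and quasi-monomiality}, arXiv:2612.49227.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. 44 (2008).

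\bibitem{DEL} J.-P. Demailly, L. Ein and R. Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. 48 (2000).

\bibitem{Hu} Z. Hu, \emph{Valuative multiplier ideals}, arXiv:1406.1060.

\bibitem{JM} M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012).

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem{Leh} B. Lehmann, \emph{Algebraic bounds on analytic multiplier ideals}, arXiv:1109.4452.

\bibitem{Les} J. Lesieutre, \emph{Notions of numerical Iitaka dimension do not coincide}, J. Algebraic Geom. 31 (2022).

\bibitem{Nak} N. Nakayama, \emph{Zariski-decomposition and Abundance}, MSJ Memoirs 14, 2004.

\bibitem{Rus} F. Russo, \emph{A characterization of nef and good divisors by asymptotic multiplier ideals}, Bull. Belg. Math. Soc. Simon Stevin 16 (2009).

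\bibitem{Xu} C. Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. 191 (2020).

\end{thebibliography}

\end{document}
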